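\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{The Time Asymmetry of Regular State Spaces as a Property of the Energy Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Castagnino proposed to obtain the arrow of time of quantum cosmology from an asymmetric space of regular states. We find the necessary and sufficient conditions for such a space to exist, for an arbitrary selfadjoint hamiltonian. They depend only on the spectrum, considered as a set:
\begin{itemize}
\item An irreversible evolution is possible if and only if a logarithmic bound on the number of levels is violated.
\item A finite past for every state is possible if and only if the Beurling--Malliavin density is infinite. The same is true of a strict second law.
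\item A finite past is compatible with subexponential growth if and only if the spectrum violates the Blaschke condition.
\item It is compatible with polynomial growth, as in the Hardy class, if and only if the spectrum violates the Beurling--Carleson condition.
\end{itemize}
Neither a continuous spectrum nor S-matrix poles are needed. A massive conformally coupled field in a closed universe meets the first three conditions but not the fourth. A massless one meets none.
\end{abstract}

\section{Introduction}

When the laws of a theory are symmetric and its phenomena are not, the asymmetry can be placed in the space of states. But this space cannot be chosen at will, because the dynamics must act on it. So it is necessary to know {\it which dynamics allow an asymmetric choice}.

In paper \cite{Cas} the choice is made for quantum cosmology. The semiclassical phase of the universe provides a time and a hamiltonian $h=h(out)$ with continuous spectrum. The regular states are those whose energy wave functions are of Schwartz and Hardy class from below. On them the evolution is a semigroup, and this fact, together with infinitely many S-matrix poles, is used to argue for the second law and for a branch system. Two notes of that paper leave open the necessary and sufficient conditions for the structure, and treat closed universes only by approximating their levels with a continuum. Here we solve both problems, once $h$ is given.

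\subsection{The known results.}

The Hardy triplets are due to Bohm and Gadella \cite{BG}, and their physical status has been debated \cite{Madrid}. They are built on an absolutely continuous spectrum. A related program, begun by Misra, Prigogine and Courbage \cite{MPC}, maps the unitary group to a dissipative semigroup by a one-to-one transformation. Its Hilbert space form is characterized through dilation theory in \cite{Gomez}. For an absolutely continuous spectrum filling a half-line, Lyapunov operators and irreversible representations were constructed by Strauss, and by Strauss, Silman, Machnes and Horwitz \cite{Strauss}; see also \cite{HMM}. Recent work still obtains the semigroup from a continuous spectrum \cite{Coveney}. We know of no previous criterion for the existence of asymmetric Gel'fand triplets.

Even in the continuous case two points of \cite{Cas} need repair.

i.- The admissible and forbidden Hardy spaces overlap, as is known. For instance, $\exp(-\omega^{1/4}-\omega^{-1/4})$ belongs to both. So time inversion is not always forbidden.

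ii.- The conditional entropy of two density matrices is constant if both evolve with the same unitary operator. Restricting that operator to a subspace does not change this.

Our construction removes both difficulties.

\subsection{The hypotheses.}

Let $h$ be a selfadjoint operator in a separable Hilbert space $\HH\neq\{0\}$, with spectrum $\sigma$ and spectral projections $E(\cdot)$, and let $U(t)=e^{-ith}$. The time inversion $K$ is any antiunitary involution that commutes with $h$. A {\it regular state space} is a space $\Phi$ such that:

\medskip
H$_1$. {\it $\Phi$ is a nuclear Fr\'echet space, densely and continuously embedded in $\HH$. It lies in the domain of $h$, and $h\Phi\subset\Phi$.}

\medskip
H$_2$. {\it $U(t)\Phi\subset\Phi$ for $t\geq0$, and each orbit $t\mapsto U(t)\varphi$, $\varphi\in\Phi$, is continuous from $[0,\infty)$ to $\Phi$.}

\medskip
Then $\Phi\subset\HH\subset\Phi^\times$ is a Gel'fand triplet. By the closed graph theorem, $h$ and $U(t)$, $t\ge0$, are continuous on $\Phi$. A state of $\bigcap_{t\geq0}U(t)\Phi$ will be called {\it eternal}, since its whole past is regular. We say that $\Phi$ is:
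\begin{itemize}
\item {\it irreversible}, if $U(-t)\Phi\not\subset\Phi$ for some (equivalently, every) $t>0$;
\item {\it completely irreversible}, if $0$ is its only eternal state;
\item {\it stable}, if $q(U(t)\varphi)=O(e^{\varepsilon t})$ as $t\to\infty$, for every $\varphi\in\Phi$, every continuous seminorm $q$ and every $\varepsilon>0$;
\item {\it tempered}, if each $q(U(t)\varphi)$ grows at most like a polynomial.
\end{itemize}
Complete irreversibility expresses the branch system idea that each process has a beginning. Stability excludes exponentially growing Gamow functionals. The Hardy space of \cite{Cas} is tempered and completely irreversible.

\subsection{The spectral conditions.}

Multiplicities are never counted. We write
\[
\ell(x)=\log(e+|x|),\qquad \hat u(z)=\int u(s)e^{-izs}\,ds ,
\]
and $C$ is a constant that may change from line to line.

The Beurling--Malliavin density $d(\sigma)$ is infinite if $\sigma$ has a finite accumulation point. Otherwise it is the supremum of the $d\geq0$ for which there are disjoint bounded intervals $I_k$ with
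\[
\sum_k\frac{|I_k|^2}{1+\dist(0,I_k)^2}=\infty,\qquad \#(\sigma\cap I_k)\geq d\,|I_k| .
\]
By the Beurling--Malliavin theorem \cite{BM}, {\it $d(\sigma)<\infty$ if and only if $\hat f$ vanishes on $\sigma$ for some nonzero compactly supported $f\in L^2(\R)$}. Our four conditions are:
\begin{gather}
\sup_{x\in\R}\frac{\#\big(\sigma\cap[x-\ell(x),x+\ell(x)]\big)}{\ell(x)}=\infty,\tag{A}\\
d(\sigma)=\infty,\tag{B}\\
\sum_{\lambda\in\sigma}\frac1{1+\lambda^2}=\infty,\tag{C}\\
\int_\R\log^+\frac1{\dist(x,\sigma)}\,\frac{dx}{1+x^2}=\infty.\tag{D}
\end{gather}

\begin{theorem}
The hamiltonian $h$ has a regular state space which is

a.- irreversible, if and only if {\rm(A)} holds;

b.- completely irreversible, if and only if {\rm(B)} holds;

c.- completely irreversible and stable, if and only if {\rm(C)} holds;

d.- completely irreversible and tempered, if and only if {\rm(D)} holds.

\noindent In cases b, c and d the space can be chosen so that $\Phi\cap K\Phi=\{0\}$.
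\end{theorem}

In particular each condition implies the preceding one.

A density matrix is {\it regular} if $\rho=\sum_i|\varphi_i\rangle\langle\varphi_i|$, with $\varphi_i\in\Phi$ and $\sum_iq(\varphi_i)^2<\infty$ for every continuous seminorm $q$. Then $\rho(t)=U(t)\rho U(-t)$ is regular for $t\geq0$. By a {\it strict second law} we mean a real function $S$ on the regular density matrices such that $S[\rho(t)]$ is strictly increasing for all of them.

\begin{theorem}
Some regular state space has a strict second law if and only if {\rm(B)} holds.

More precisely, let $\Phi$ be any of the spaces constructed for Theorem 1 b, c, d, and let $\gamma,\beta>0$. There are an auxiliary hamiltonian $h_0$, with Gibbs state $\rho_*=e^{-\beta h_0}/\tr e^{-\beta h_0}$, and a one-to-one map $\Lambda$ from regular density matrices to auxiliary density matrices, such that
\begin{equation}
\Lambda\rho(t)=\rho_*+e^{-\gamma t}\,e^{-ith_0}(\Lambda\rho-\rho_*)\,e^{ith_0},\qquad t\geq0. \label{relax}
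\end{equation}
The conditional entropy $S[\rho]=-\tr\{\Lambda\rho\,(\log\Lambda\rho-\log\rho_*)\}$ gives a strict second law, and
\begin{equation}
-e^{-\gamma t}\log2\leq S[\rho(t)]<0 . \label{gap}
\end{equation}
\end{theorem}

Since $\Lambda$ is one-to-one, there is no coarse-graining.

We use freely the Paley--Wiener theorems, Jensen's formula, and two facts about a nonzero Hardy function in a halfplane: its zeros satisfy the Blaschke condition, and the logarithm of its boundary modulus is integrable with the weight $(1+x^2)^{-1}$. The rest of the paper goes as follows:
\begin{itemize}
\item Section 2 applies the theorems to the cosmological model.
\item Sections 3 to 6 and the appendix prove Theorem 1.
\item Section 7 proves Theorem 2.
\item Section 8 separates the four conditions, and section 9 gives the conclusions.
\end{itemize}

\section{The model.}

As in \cite{Cas}, take a conformally coupled scalar field of mass $m$ in a Robertson--Walker universe, with the scale frozen at $a_{out}$. Then $h$ is the Fock hamiltonian with frequencies
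\[
\Omega_k=\sqrt{k^2+M^2},\qquad M=ma_{out}.
\]

i.- In the flat and open geometries $\sigma$ contains a half-line, so (D) holds. We obtain a tempered, completely irreversible space in which the time inversion of every nonzero state is forbidden. It is dense in the whole Fock space, although the vacuum is an eigenvector.

ii.- In the closed geometry $k=1,2,\dots$, with degeneracy $k^2$. If $m=0$, then $\sigma=\{0,1,2,\dots\}$ and (A) fails. No regular state space is irreversible.

iii.- Let the geometry be closed and $m>0$. The spectrum is discrete. As $\Omega_k$ is strictly convex in $k$, the two-particle levels $\Omega_j+\Omega_{n-j}$, $1\leq j\leq n/2$, are all different. They lie in $(n,n+2M]$, and a number belongs to at most $2M+1$ of these intervals. Hence
\[
\sum_{\lambda\in\sigma}\frac1{1+\lambda^2}\geq\frac1{2M+1}\sum_{n\geq2}\frac{\lfloor n/2\rfloor}{1+(n+2M)^2}=\infty ,
\]
and (C) holds.

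But (D) fails. Since $\Omega_k\geq k$, for $b>0$ we have
\[
\log\tr e^{-bh}\leq\sum_{j,k\geq1}\frac{k^2e^{-bjk}}j\leq Cb^{-3}.
\]
Taking $b=x^{-1/4}$, the number ${\cal N}(x)$ of levels up to $x\geq1$ satisfies $\log{\cal N}(x)\leq Cx^{3/4}$. The part of $[n,n+1]$ where $\dist(x,\sigma)<e^{-r}$, $r\ge0$, has measure at most $\min\{1,2{\cal N}(n+2)e^{-r}\}$. Integrating in $r$,
\[
\int_n^{n+1}\log^+\frac1{\dist(x,\sigma)}\,dx\leq1+\log\big(2{\cal N}(n+2)\big)=O(n^{3/4}),
\]
so the integral in (D) converges.

Thus {\it the closed massive universe has a stable, completely irreversible state space and a strict second law, with no continuum approximation}. No tempered space, and so no space of Hardy--Schwartz type, is completely irreversible for this universe.

\section{The regular states.}

For $u\in L^1(0,\infty)$ the spectral theorem gives
\begin{equation}
\hat u(h)\varphi=\int_0^\infty u(s)U(s)\varphi\,ds. \label{smear}
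\end{equation}
Our states will be of this form, namely one-sided G\aa rding vectors. The evolution will translate $u$, as in the Lax--Phillips theory \cite{LP}.

A {\it weight} is a finite nondecreasing function $w$ on $[0,\infty)$ with
\[
w(s)\geq w_0(s):=2\log(1+s).
\]
Put $W_m(s)=\exp[m\,w(ms+m)]$, $m=1,2,\dots$ Let $\EE_w$ be the Fr\'echet space of sequences $u=(u_n)_{n\geq1}$ of smooth functions on $\R$, supported in $[0,\infty)$, for which all the norms
\begin{equation}
|u|_m=\sup_{n\geq1,\ j\leq m,\ s\geq0}n^mW_m(s)\,|u_n^{(j)}(s)| \label{norms}
\end{equation}
are finite. It has the following properties.

i.- It is nuclear. We have $W_m(k)\leq W_m(s)\leq W_{2m}(k)$ on $[k,k+1]$. So cutting the functions at the integers embeds $\EE_w$ in the space of $C^\infty[0,1]$-valued families with K\"othe weights $n^mW_m(k)$. The quotient of the $m$-th weight by the $(m+2)$-th is at most $n^{-2}(1+k)^{-4}$, which is summable. By the Grothendieck--Pietsch criterion the scalar K\"othe space is nuclear. Its completed tensor product with $C^\infty[0,1]$ is the space of families just described, so this space and its subspaces are nuclear \cite{Pietsch}.

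ii.- Differentiation and the translations $(\tau_tu)(s)=u(s-t)$, $t\geq0$, are continuous on it, because $W_m(s+t)\leq W_{m'}(s)$ when $m'\geq m(1+t)$. With the mean value theorem, this bound also shows that $t\mapsto\tau_tu$ is continuous. If $w$ is subadditive, then
\begin{equation}
|\tau_tu|_m\leq e^{m\,w(mt)}|u|_m. \label{growth}
\end{equation}

iii.- If $u,v\in\EE_w$, then $u_n$ and $u_n*v_n$ belong to $L^2(e^{2w}ds)$. Indeed $|u_n(s)|+|v_n(s)|\leq Ce^{-2w(2s)}$, and in the convolution one of the two arguments is at least $s/2$. So both functions are $O(e^{-2w(s)})$.

\medskip
Now let $\eta_n$ be a bounded sequence of vectors whose cyclic subspaces $\HH_n$ for $h$ are orthogonal and span $\HH$. Let $\theta$ be a Borel function of modulus one. Define
\begin{equation}
e_n=\theta(h)e^{-h^2}\eta_n,\qquad Ju=\sum_n\hat u_n(h)e_n,\qquad\Phi=J\EE_w. \label{J}
\end{equation}
By (\ref{smear}), $\|Ju\|\leq C|u|_2$. We give $\Phi$ the topology of $\EE_w/\ker J$, which is a nuclear Fr\'echet space. We have
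\begin{equation}
U(t)Ju=J\tau_tu\quad(t\geq0),\qquad hJu=J(-iu'). \label{shift}
\end{equation}
If $\psi\perp\Phi$, then $\langle\psi|U(s)e_n\rangle=0$ for $s>0$. The factor $e^{-h^2}$ makes this function entire in $s$, so it vanishes for all $s$. Since $\theta(\lambda)e^{-\lambda^2}$ has no zeros, $e_n$ is cyclic for $\HH_n$, and therefore $\psi=0$. Thus {\it $\Phi$ is a regular state space}. It remains to adapt $w$, $\theta$ and the $\eta_n$ to the spectrum.

We start from a convenient decomposition. The cyclic subspace of a $K$-invariant vector is $K$-invariant, as is its orthogonal complement. So $\HH$ is an orthogonal sum of cyclic subspaces generated by $K$-invariant unit vectors. Adding these vectors with coefficients $2^{-r}$ gives a $K$-invariant vector whose spectral measure has support $\sigma$. We repeat the decomposition beginning with this vector, and obtain
\begin{equation}
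\HH=\bigoplus_{r\geq0}{\cal C}_r . \label{cyc}
\end{equation}
Here ${\cal C}_r$ is generated by $\xi_r=K\xi_r$, with $\|\xi_r\|\leq1$ (zero is allowed for $r\ge1$), and {\it the spectral measure $\mu$ of $\xi_0$ has support $\sigma$}.

\section{The branch system.}

We prove the sufficiency in Theorem 1 b, c, d. The main step is to choose the weight and the phase together.

\begin{lemma}
Suppose that {\rm(B)}, {\rm(C)} or {\rm(D)} holds. There are a weight $w$, a Borel function $\theta$ of modulus one, and a Borel partition $\R=\bigcup_{n\geq1}B_n$, with this property: if $f\in L^2((0,\infty),e^{2w}ds)$ and
\[
\theta^2\hat f\geq0\quad\mu\text{-almost everywhere on some }B_n,
\]
then $f=0$. Under {\rm(C)}, $w$ can be taken subadditive with $w(s)=o(s)$. Under {\rm(D)} we can take $w=w_0$.
\end{lemma}

{\it Proof.} For $k\geq1$ let
\[
\nu_k(s)=1_{[0,k]}(s),\qquad \nu_k(s)=e^{-2s/k},\qquad \nu_k(s)=e^{-2w_0(s)}
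\]
in cases (B), (C), (D), respectively. With the pairing $\int pf\,ds$, the dual $X_k$ of $L^2((0,\infty),\nu_kds)$ consists of the $f$ that vanish where $\nu_k$ does and satisfy $\int|f|^2/\nu_k<\infty$. These functions lie in $L^1\cap L^2$.

\medskip
i.- {\it There is $x_0\in\R\cup\{\infty\}$ such that, for every punctured open neighborhood $O$ of $x_0$ and every $k$, no nonzero $f\in X_k$ has $\hat f=0$ on $\sigma\cap O$.} For $x_0=\infty$ the basic neighborhoods are the sets $|x|>R$.

In cases (B) and (C), $\hat f$ is analytic near $\R$, so any finite accumulation point of $\sigma$ will do. If there is none, take $x_0=\infty$. Then $\sigma\setminus O$ is finite, and $\sigma\cap O$ still satisfies (B) or (C). In case (B) the Beurling--Malliavin theorem gives $f=0$. In case (C), $\hat f$ is a Hardy function in $\operatorname{Im}z<1/k$ whose zeros violate the Blaschke condition, so again $f=0$.

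In case (D), compactness of $\R\cup\{\infty\}$ gives a point $x_0$ such that the integral diverges on each of its neighborhoods. If $x_0$ is finite, it must be an accumulation point of $\sigma$. Now $sf(s)$ is integrable, so $\hat f$ is bounded and Lipschitz on $\R$. If it vanishes on $\sigma\cap O$, then $|\hat f(x)|\leq C\dist(x,\sigma)$ for all $x$ near $x_0$ with $\dist(x,\sigma)<1$. Hence $\int(1+x^2)^{-1}\log|\hat f|\,dx=-\infty$, and $f=0$.

\medskip
ii.- Consider the bounded functions
\begin{equation}
p(s)=\int c(\lambda)e^{-i\lambda s}\,d\mu(\lambda), \label{p}
\end{equation}
where $c$ is bounded, Borel, and vanishes outside a compact subset of $O$. They are dense in $L^2(\nu_kds)$. In fact $\int pf\,ds=\int c\hat f\,d\mu$. So if $f\in X_k$ annihilates them, $\hat f$ vanishes $\mu$-almost everywhere on $O$. By continuity it vanishes on $\sigma\cap O$, and $f=0$.

Let ${\cal F}$ be the set of functions $\pm1_{[0,r]}$, with $r>0$ rational. Choose a sequence $(n_k,g_k)$ in which each pair $(n,g)$, $n\geq1$, $g\in{\cal F}$, appears infinitely often. Choose successively functions $c_k$, vanishing outside compact sets $\Delta_k\subset\R\setminus\{x_0\}$, such that the corresponding functions (\ref{p}) satisfy
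\[
\int_0^\infty|p_k-g_k|^2\nu_k\,ds\leq1/k .
\]
At each step we take $O$ disjoint from the previous sets, so the $\Delta_k$ are disjoint.

Define $\theta$ so that $c_k=|c_k|\theta^2$ on $\Delta_k$, with $\theta=1$ where this imposes nothing. Let $B_n$ be the union of the $\Delta_k$ with $n_k=n$, and add the remaining points of $\R$ to $B_1$.

\medskip
iii.- Let $M_k=\sup|p_k-g_k|$. We choose $w$ so that
\begin{equation}
\int_0^\infty|p_k-g_k|^2e^{-2w}ds\leq2/k. \label{approx}
\end{equation}
In case (D), $w=w_0$ does it. In case (B) take
\[
w(s)=w_0(s)+\sum_{k\leq s}\log(1+kM_k^2),
\]
and split the integral at $s=k$. In case (C) choose $T_k>0$ with $M_k^2\int_{T_k}^\infty e^{-2w_0}ds\leq1/k$, take
\[
w(s)=w_0(s)+\sup_k\frac{\min(s,T_k)}k,
\]
and split the integral at $T_k$. This weight is subadditive. It is $o(s)$, because the terms with $k\leq k_0$ are bounded and the others are at most $s/k_0$.

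\medskip
iv.- Let $f$ and $n$ be as in the statement. Then $f\in L^1$, and whenever $n_k=n$,
\[
\int p_kf\,ds=\int_{\Delta_k}|c_k|\,\theta^2\hat f\,d\mu\geq0 .
\]
Let $k\to\infty$ with $(n_k,g_k)=(n,g)$ fixed. By (\ref{approx}), $\int gf\,ds\geq0$ for every $g\in{\cal F}$. Both signs occur in ${\cal F}$, so $\int_0^rf\,ds=0$ for every rational $r>0$. Thus $f=0$. $\Box$

\medskip
We now rearrange (\ref{cyc}) so that every cyclic subspace contains one of the spaces $E(B_n){\cal C}_0$. For $r\geq1$ put
\begin{align*}
\eta_{2r-1}&=E(B_{2r-1})\xi_0+E(B_{2r})\xi_r,\\
\eta_{2r}&=E(B_{2r})\xi_0+E(\R\setminus B_{2r})\xi_r .
\end{align*}
In each line the two terms are carried by disjoint sets of energies. So the cyclic subspace of the sum is the sum of their cyclic subspaces. Hence the $\HH_n$ are orthogonal and span $\HH$. Also $K\eta_n=\eta_n$ and $E(B_n)\eta_n=E(B_n)\xi_0$. Define $\Phi$ by (\ref{J}), with the $w$ and $\theta$ of Lemma 1. Then:

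\medskip
a.- {\it $J$ is one-to-one.} If $Ju=0$, projecting on $E(B_n)\HH_n$ gives $\hat u_n=0$ $\mu$-almost everywhere on $B_n$. By the lemma, $u_n=0$.

b.- {\it $\Phi$ is completely irreversible.} If $Ju=U(t)Jv$, then $u=\tau_tv$ by (\ref{shift}), so $u$ vanishes on $[0,t]$. If this holds for every $t$, then $u=0$.

c.- {\it $\Phi\cap K\Phi=\{0\}$.} If $Ju=KJv$, the same projection gives $\theta\hat u_n=\overline{\theta\hat v_n}$ $\mu$-almost everywhere on $B_n$. There we have
\[
\theta^2\,\widehat{u_n*v_n}=|\hat v_n|^2\geq0 .
\]
By the lemma and point iii of section 3, $u_n*v_n=0$. So $\hat v_n=0$ $\mu$-almost everywhere on $B_n$, and the lemma gives $v_n=0$.

d.- By (\ref{growth}), $\Phi$ is stable in case (C) and tempered in case (D).

\section{The eternal states.}

We prove the necessity in Theorem 1 b, c, d. Let $\Phi$ be any regular state space, and $\varphi\in\Phi$. Suppose that $u$ is continuous and $\int_0^\infty|u(s)|\,q(U(s)\varphi)\,ds<\infty$ for every continuous seminorm $q$. Then the integral (\ref{smear}) converges in $\Phi$, so $\hat u(h)\varphi\in\Phi$. We use this three times.

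\medskip
i.- {\it Suppose that {\rm(B)} fails.} Then all points of $\sigma$ are isolated. Take the function given by the Beurling--Malliavin theorem, smooth it by convolution and translate it. We get a nonzero $v\in C_c^\infty(0,\infty)$ with $\hat v=0$ on $\sigma$. If $\lambda\in\sigma$ is a zero of order $r$, the Paley--Wiener theorem gives $u\in C_c^\infty(0,\infty)$ with $\hat u(z)=\hat v(z)/(z-\lambda)^r$. Then
\begin{equation}
\hat u(h)\varphi=\hat u(\lambda)E(\{\lambda\})\varphi,\qquad\hat u(\lambda)\neq0 . \label{eig}
\end{equation}
So $\Phi$ contains a set of eigenvectors of $h$ which is total in $\HH$. They are eternal.

\medskip
ii.- {\it Suppose that {\rm(C)} fails and $\Phi$ is stable.} Again all points of $\sigma$ are isolated. For $\lambda\in\sigma$ there is a Blaschke product $B$ in $\operatorname{Im}z<2$ whose zero set is $\sigma\setminus\{\lambda\}$. The function $B(z)/(z-3i)^2$ is of Hardy class there, with integrable boundary values. So it equals $\hat u$, with $u$ continuous, supported in $[0,\infty)$, and $O(e^{-2s})$. Eq.\ (\ref{eig}) holds, with the same conclusion.

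\medskip
iii.- {\it Suppose that {\rm(D)} fails and $\Phi$ is tempered.} We use the following theorem of Taylor--Williams and Novinger, which refines one of Carleson \cite{TW}: {\it if $X$ is a closed subset of the unit circle and $\log\dist(\cdot,X)$ is integrable on the circle, there is a function analytic in the disc and smooth on its closure, whose zero set in the closed disc is $X$, and all of whose derivatives vanish on $X$.}

Let $X$ be the Cayley image of $\sigma\cup\{\infty\}$. The distance from the image of $x$ to $X$ is at least a constant times $\min\{1,\dist(x,\sigma)\}/(1+x^2)$, so the theorem applies. We get a bounded function $F$, analytic in the lower halfplane and smooth on its closure. It is of Schwartz class on $\R$, and its zero set is $\sigma$.

The set $\sigma$ has Lebesgue measure zero. So there is a bounded open interval $I$, with endpoints outside $\sigma$, such that $E(I)\neq0$. Take $\chi\in C_c^\infty(\mathbb C)$ equal to $1$ near $\sigma\cap I$ and to $0$ near $\sigma\setminus I$. For $t\geq0$ the function $a=e^{itz}(\bar\partial\chi)/F$ is smooth on the closed lower halfplane, since $\bar\partial\chi=0$ near $\sigma$. Extend it to an element of $C_c^\infty(\mathbb C)$, and put $b=a*(\pi z)^{-1}$. Then $\bar\partial b=a$, and $b$ and each of its derivatives are bounded.

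Therefore $f=e^{itz}\chi-Fb$ is bounded and analytic in the lower halfplane, and of Schwartz class on $\R$. So $f=\hat u$, with $u$ a Schwartz function supported in $[0,\infty)$. On $\sigma$ we have $f(\lambda)=e^{it\lambda}1_I(\lambda)$. Hence
\[
U(-t)E(I)\varphi=\hat u(h)\varphi\in\Phi\qquad\text{for all }t\geq0 .
\]
Thus $E(I)\varphi$ is eternal. It is nonzero for some $\varphi$, since $\Phi$ is dense.

\section{Irreversible evolution.}

We prove that (A) is sufficient in Theorem 1 a. Its necessity is proved in the appendix.

By section 4 we may suppose that (B) fails. Then $\sigma$ has no finite accumulation point, and each of its points is an atom of $\mu$. By (A) there are points $x_k$, with $|x_k|\to\infty$, such that $[x_k-\ell_k,x_k+\ell_k]$ contains at least $k^2\ell_k$ levels, where $\ell_k=\ell(x_k)$. In (\ref{J}) take $\theta=1$, $\eta_n=\xi_{n-1}$, and
\[
w(s)=w_0(s)+s\sum_{k\leq s}k\ell_k .
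\]
Let $\EE^1$ be the space of first components of $\EE_w$. Since $w(s)/s\to\infty$, its elements have entire transforms.

Suppose that $U(-2)\Phi\subset\Phi$. Projecting on ${\cal C}_0$, for each $u\in\EE^1$ we find $v\in\EE^1$ such that
\[
G(z)=\hat u(z)-e^{-2iz}\hat v(z)
\]
vanishes on $\sigma$. The pairs $(u,v)$ with this property form a closed subspace of $\EE^1\times\EE^1$, which projects onto the first factor. By the open mapping theorem there are $m$ and $C$ such that $v$ can always be chosen with $|v|_1\leq C|u|_m$, in the norms (\ref{norms}).

Fix $\chi\in C_c^\infty(0,1)$, with $\chi\geq0$ and $\int\chi=1$, and take $u(s)=e^{ix_ks}\chi(s)$. Then
\[
|v(s)|\leq Ce^{m\ell_k}e^{-w(s)} .
\]
Here and below the constants do not depend on $k$. At $z_k=x_k-i(m+1)\ell_k$ we get, for large $k$,
\begin{equation}
|G(z_k)|\geq e^{-(m+1)\ell_k}-Ce^{-(m+2)\ell_k}\geq\tfrac12e^{-(m+1)\ell_k}. \label{low}
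\end{equation}
On the disc $|z-z_k|\leq2(m+2)\ell_k$ we have $\operatorname{Im}z\leq(m+3)\ell_k$. For $k\geq m+3$, splitting the integral at $s=k$ gives
\[
\int_0^\infty e^{(m+3)\ell_ks-w(s)}ds\leq e^{(m+3)k\ell_k}.
\]
So $\log|G|\leq Ck\ell_k$ on this disc. The concentric disc of half the radius contains at least $k^2\ell_k$ zeros of $G$. Jensen's formula and (\ref{low}) give
\[
k^2\ell_k\log2\leq Ck\ell_k ,
\]
which is false for large $k$. So $\Phi$ is irreversible.

\section{Entropy.}

If (B) fails, every regular state space contains an eigenvector, by (\ref{eig}). Its density matrix is stationary, so there is no strict second law.

Now let $\Phi$ be one of the spaces of section 4. Each $\varphi\in\Phi$ is $Ju$ for a unique $u$. We prove the rest of Theorem 2 in four steps.

\medskip
i.- {\it Gamow functionals.} For $\operatorname{Im}z\leq0$ the functional $\varphi\mapsto\hat u_n(z)$ is continuous. By (\ref{shift}) the evolution multiplies it by $e^{-izt}$. We keep the countable family
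\[
f_{nj}(\varphi)=\hat u_n\big(\sqrt j-i\gamma/2\big),\qquad 1\leq n\leq j .
\]
For each $n$ these points violate the Blaschke condition in the lower halfplane. So {\it the $f_{nj}$ separate the points of $\Phi$}.

The quantity $N(\varphi)=\sum_n\int|u_n|^2ds$ is the square of a continuous norm, and it is conserved by (\ref{shift}). By the Schwarz inequality,
\begin{equation}
\gamma\sum_{n\leq j}|f_{nj}(\varphi)|^2\leq N(\varphi)\qquad\text{for each }j. \label{CS}
\end{equation}

\medskip
ii.- {\it The auxiliary system.} Take a Hilbert space with orthonormal basis $|0\rangle$ and $|nj\rangle$, $1\leq n\leq j$. Put $h_0|0\rangle=0$ and $h_0|nj\rangle=\sqrt j\,|nj\rangle$. Since $\sum_j je^{-\beta\sqrt j}<\infty$, the Gibbs state $\rho_*$ exists. Call $r_0$ and $r_j$ its eigenvalues on these vectors, and define
\[
Q\varphi=\sqrt\gamma\sum_{n\leq j}r_jf_{nj}(\varphi)\,|nj\rangle .
\]
This map is one-to-one. By (\ref{CS}), $\|\rho_*^{-1/2}Q\varphi\|^2\leq N(\varphi)$. Hence
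\begin{equation}
|Q\varphi\rangle\langle Q\varphi|\leq N(\varphi)\rho_*,\qquad QU(t)=e^{-\gamma t/2}e^{-ith_0}Q. \label{Q}
\end{equation}

\medskip
iii.- {\it Mixed states.} For a regular $\rho=\sum_i|\varphi_i\rangle\langle\varphi_i|$ put
\[
R=\sum_i|Q\varphi_i\rangle\langle Q\varphi_i|,\qquad N=\sum_iN(\varphi_i)\in(0,\infty).
\]
We check that these depend only on $\rho$. For a continuous linear functional $g$, the series $\rho g:=\sum_i\overline{g(\varphi_i)}\,\varphi_i$ converges absolutely in $\Phi$. So does $\rho\psi=\sum_i\langle\varphi_i|\psi\rangle\varphi_i$ for $\psi\in\HH$, and
\begin{equation}
\langle\psi|\rho g\rangle=\overline{g(\rho\psi)} . \label{dual}
\end{equation}
Thus $\rho$ determines $\rho g$, and with it all the numbers $f(\rho g)=\sum_if(\varphi_i)\overline{g(\varphi_i)}$. The matrix elements of $R$ are of this form. Expanding the $u_n$ in an orthonormal basis of $L^2$ shows that $N$ is a sum of such numbers.

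Conversely, $R$ determines $\rho$. Since the $f_{nj}$ separate points, $R$ determines each vector $\rho f_{nj}$. By (\ref{dual}) it determines each $f_{nj}(\rho\psi)$, and therefore $\rho\psi$.

By (\ref{Q}) we have $0\leq R\leq N\rho_*$. So
\begin{equation}
\Lambda\rho=\frac RN+\Big(1-\frac{\tr R}N\Big)\rho_* \label{Lambda}
\end{equation}
is a density matrix, and $\Lambda\rho\leq2\rho_*$. The map is linear up to the normalization by the constant of motion $N$.

As $R|0\rangle=0$, the element $\langle0|\Lambda\rho|0\rangle=(1-\tr R/N)r_0$ determines $\tr R/N$. Then (\ref{Lambda}) determines $R/N$, hence $\rho/N$, and hence $\rho$, whose trace is one. So $\Lambda$ is one-to-one. The same element shows that $\Lambda\rho\neq\rho_*$, because $R\neq0$.

Under the evolution $N$ is fixed and $R$ becomes $e^{-\gamma t}e^{-ith_0}Re^{ith_0}$. Substituting in (\ref{Lambda}) gives (\ref{relax}).

\medskip
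iv.- {\it The second law.} The quantity $-S$ is the relative entropy of $\Lambda\rho$ with respect to $\rho_*$. Relative entropy is convex, is invariant when both states are conjugated by one unitary, and is positive unless the states coincide. It is at most $\log c$ when the first state is at most $c$ times the second \cite{OP}. Therefore $0<-S[\rho]\leq\log2$.

Eq.\ (\ref{relax}) writes $\Lambda\rho(t)$ as a convex combination of $e^{-ith_0}\Lambda\rho\,e^{ith_0}$ and $\rho_*$. Since $\rho_*$ commutes with $h_0$,
\[
0<-S[\rho(t)]\leq e^{-\gamma t}\,(-S[\rho]).
\]
This gives (\ref{gap}). Applied with $\rho(t')$ in place of $\rho$, it gives the strict growth. Theorem 2 is proved.

\section{Other spectra.}

The four conditions are all different. Section 2 gives a spectrum with (C) and without (D).

For $\sigma=\{n^\alpha:n\geq1\}$, with $1/2<\alpha<1$, the dyadic intervals show that (B) holds, while (C) fails.

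Finally, $\sigma=\{2^k+j/k^2:\ k\geq1,\ 1\leq j\leq k^2\}$ satisfies (A). But $\sum_{\lambda\in\sigma}1/\lambda<\infty$. So the product of the functions $\sin(\pi z/\lambda)/(\pi z/\lambda)$ is the transform of a nonzero compactly supported $L^2$ function, and it vanishes on $\sigma$. Thus (B) fails. This hamiltonian has irreversible state spaces, but all of them contain stationary states. {\it An irreversible evolution does not by itself imply a strict second law.}

\section{Conclusions.}

i.- The existence of an asymmetric regular state space is decided by the spectrum as a set. Spectral type, multiplicity and S-matrix poles play no role.

ii.- Condition (B) is the exact range in which every regular state can have a finite past and a strictly growing entropy. In this range the time inversion of every nonzero state can also be forbidden.

iii.- For a massive field, the difficulty with closed universes found in \cite{Cas} belongs to the Hardy class. It disappears when polynomial growth is relaxed to subexponential growth.

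iv.- The theorems say which structures exist, and they do not select a physical one. The constants $\gamma$ and $\beta$ are free, and further physical input is needed to fix them. For a pure point spectrum the orbits are recurrent in the trace norm, so no strictly growing entropy is continuous in that norm. The arrow is then carried by the finer topology of $\Phi$.

v.- We have worked with the given hamiltonian of the semiclassical phase. Eq.\ (\ref{relax}) damps the off-diagonal elements of $\Lambda\rho$, but we make no claim about decoherence between different geometries, or about the numerical estimates of \cite{Cas}.

\section{Appendix. The reversibility of sparse spectra.}

Suppose that (A) fails. We show that $U(-t)\Phi\subset\Phi$ for every regular state space and every $t>0$. The plan is to place $\sigma$ among the zeros of a hyperbolic convolution operator, in the sense of Ehrenpreis \cite{Ehr}. Logarithmic counting bounds are known to be necessary for the real zeros of invertible convolution operators \cite{Ehr}, \cite{AIK}; here we need a construction in the opposite direction. We move zeros in blocks with a fixed center of mass, a device familiar from the approximation of subharmonic functions \cite{Yul}.

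\medskip
i.- {\it The zeros.} Put $a_0=0$, $a_{k+1}=a_k+\lfloor\ell(a_k)\rfloor$ for $k\geq0$, and $a_{-k}=-a_k$. Let $I_k=[a_k,a_{k+1}]$, $k\in\mathbb Z$, have center $c_k$ and length $L_k$. Then $L_k\leq\ell$ on $I_k$, and $\ell\leq2L_k$ at the endpoint nearest to $0$. Since (A) fails, there is an integer $p\geq1$ with $\#(\sigma\cap I_k)\leq pL_k$ for all $k$.

The endpoints are integers. So $\cos2\pi pz$ has exactly $2pL_k$ zeros in $I_k$, of the form $c_k\pm b_{kj}$, with $0<b_{kj}<L_k/2$ and $1\leq j\leq pL_k$. Choose $d_{kj}\in[0,L_k/2]$ so that the points $c_k\pm d_{kj}$ include $\sigma\cap I_k$. Put
\[
R_k(z)=\prod_{j=1}^{pL_k}\frac{(z-c_k)^2-d_{kj}^2}{(z-c_k)^2-b_{kj}^2},\qquad P(z)=\cos(2\pi pz)\prod_kR_k(z).
\]
If $|z-c_k|\geq L_k$, each factor of $R_k$ differs from $1$ by at most $L_k^2/(3|z-c_k|^2)\leq1/3$. Summing principal logarithms,
\begin{equation}
|\log R_k(z)|\leq pL_k^3/|z-c_k|^2 . \label{Rk}
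\end{equation}
Since $\sum_kL_k^3/c_k^2<\infty$, the product converges locally uniformly. Its poles are cancelled by the cosine. So $P$ is entire and vanishes on $\sigma$.

\medskip
ii.- {\it The bounds.} Let $z=x+iy$, with $|y|\geq2\ell(x)$. For every $k$,
\[
L_k\leq\ell(c_k)\leq\ell(x)+\tfrac12|x-c_k|\leq|z-c_k| ,
\]
so (\ref{Rk}) applies. Also $|z-s|\leq\frac32|z-c_k|$ for $s\in I_k$. Using $\ell(x+|y|r)\leq\ell(x)+\ell(y)+\ell(r)$, we find
\[
\sum_k\frac{L_k^3}{|z-c_k|^2}\leq\frac94\int_\R\frac{\ell(s)^2\,ds}{|z-s|^2}\leq C\,\frac{\ell(x)^2+\ell(y)^2}{|y|}\leq C\ell(x).
\]
Thus
\begin{equation}
e^{-C\ell(x)}\leq\Big|\prod_kR_k(z)\Big|\leq e^{C\ell(x)}\qquad\text{for }|y|\geq2\ell(x). \label{two}
\end{equation}

The function $P$ is a locally uniform limit of polynomials with real zeros, so $|P(x+iy)|$ is nondecreasing in $|y|$. With (\ref{two}) this gives $|P(z)|\leq e^{C\ell(x)+2\pi p|y|}$ in the whole plane. By the Paley--Wiener--Schwartz theorem,
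\[
F(z)=2e^{-2\pi ipz}P(z)=(1+e^{-4\pi ipz})\prod_kR_k(z)
\]
is the transform of a distribution $T$ supported in $[0,4\pi p]$. It vanishes on $\sigma$. By (\ref{two}), $|1/F|\leq2e^{C\ell(x)}$ on and below the curve $\Gamma$ given by $y=-2\ell(x)$, which we orient from left to right.

\medskip
iii.- {\it A causal inverse.} For $\chi\in C_c^\infty(\R)$ define
\[
Y(\chi)=\frac1{2\pi}\int_\Gamma\frac{\hat\chi(-z)}{F(z)}\,dz .
\]
If $\chi$ is supported in $[-r,r]$, then for every $n$
\[
|\hat\chi(-z)|\leq C_{n,r}\|\chi\|_{C^n}(1+|z|)^{-n}e^{r|y|}.
\]
On $\Gamma$ the last factor grows polynomially, so $Y$ is a distribution. If $\chi$ is supported in $(-\infty,0)$, that factor can be omitted for $y\leq0$, and closing the contour below gives $Y(\chi)=0$. So $Y$ is supported in $[0,\infty)$. Finally, moving $\Gamma$ to the real axis,
\[
(T*Y)(\chi)=\frac1{2\pi}\int_\Gamma\hat\chi(-z)\,dz=\chi(0).
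\]

\medskip
iv.- {\it The past from the future.} Fix $t>0$. Let $\kappa$ be smooth, equal to $1$ on $(-\infty,t+1]$ and to $0$ on $[t+2,\infty)$. Consider
\[
Z=\delta-T*(\kappa Y)=T*((1-\kappa)Y).
\]
The first expression shows that $Z$ has compact support and that $\hat Z=1$ on $\sigma$. The second shows that its support lies in $[t+1,\infty)$. So $Z$ is a finite sum of derivatives $g_j^{(j)}$, with $g_j$ continuous and compactly supported in $(t,\infty)$, and
\[
\sum_j(i\lambda)^j\hat g_j(\lambda)=1\qquad(\lambda\in\sigma).
\]
For $\varphi\in\Phi$ the spectral theorem then gives
\[
U(-t)\varphi=\sum_j\int_t^\infty g_j(s)\,U(s-t)(ih)^j\varphi\,ds .
\]
By H$_1$ and H$_2$ the integrals converge in $\Phi$. Hence $U(-t)\varphi\in\Phi$, and the proof of Theorem 1 is complete.

\end{document}
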